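\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ev}{\mathsf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[The string limit of the Baker--Coon amplitudes]{A proof of the conjectured string limit of the Baker--Coon amplitudes}
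\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a $q$-series to each Dynkin quiver and expand it to all orders at $q=1$ in terms of cluster string integrals, using its $q$-difference equations and a Durfee type identity. In type $A$ this proves, for every $N$, that the $N$-point amplitude introduced by Baker and Coon in 1970 tends to the Koba--Nielsen open string amplitude as $q\to1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $q$-beta function}
Throughout, $q=e^{-t}$ with $t>0$, and $\bbN=\bbZ_{\ge0}$. We put $(q)_n=\prod_{j=1}^{n}(1-q^j)$ for $n\in\bbN\sqcup\{\infty\}$.

For $\re s,\re s'>0$, the $q$-binomial theorem gives (see \cite[Chapter 1]{GR})
\begin{equation}\label{eq:beta}
(1-q)(q)_\infty\sum_{m,n\ge0}\frac{q^{mn+sm+s'n}}{(q)_m(q)_n}
=\frac{\Gamma_q(s)\Gamma_q(s')}{\Gamma_q(s+s')}.
\end{equation}
As $q\to1$ this tends to Euler's beta function $B(s,s')$. In physics, $B(s,s')$ is Veneziano's amplitude for four open strings, and \eqref{eq:beta} is its deformation due to Coon \cite{Co}. Both were extended to $N$ particles almost at once: the former to an $(N-3)$-fold integral by Koba and Nielsen \cite{KN}, and the latter to an $N(N-3)/2$-fold series by Baker and Coon \cite{BC}. The series was rediscovered by Romans \cite{Ro}. See \cite{Ge} for a recent account.

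\subsection{The Baker--Coon amplitudes}
Let $N\ge4$ and $d=N-3$. We label the vertices of a convex $N$-gon by $0,1,\dots,N-1$, read modulo $N$, and write $V_N$ for the set of its diagonals.

\begin{defi}\label{defi:BC}
Let $s\in\bbC^{V_N}$ with $\re s_v>0$ for all $v$. The \emph{Baker--Coon amplitude} is
\begin{equation}\label{eq:BC}
Z_N(s;q):=\big((1-q)(q)_\infty\big)^{d}\sum_{n\in\bbN^{V_N}}
\frac{q^{\mathrm{cr}(n)+\sum_v s_vn_v}}{\prod_v (q)_{n_v}},
\end{equation}
where $\mathrm{cr}(n)$ is the sum of $n_vn_w$ over the unordered pairs $\{v,w\}$ of crossing diagonals. The \emph{Koba--Nielsen amplitude} is
\begin{equation}\label{eq:KN}
I_N(s):=\int_{0<z_1<\dots<z_d<1}\ \prod_{v\in V_N}u_v^{s_v}\,
\frac{dz_1\cdots dz_d}{\prod_{i=0}^{d}(z_{i+1}-z_i)},
\end{equation}
where $(z_0,z_{d+1},z_{d+2})=(0,1,\infty)$ and
\begin{equation}\label{eq:cross}
u_{\{i,j\}}=\frac{(z_i-z_{j+1})(z_{i+1}-z_j)}{(z_i-z_j)(z_{i+1}-z_{j+1})}.
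\end{equation}
\end{defi}

Other conventions for \eqref{eq:BC} differ by $q\mapsto1/q$ and by elementary factors that tend to $1$. The series was proposed as a deformation of \eqref{eq:KN}, and the expectation behind it can be stated as follows.

\begin{conj}[cf.\ \cite{BC,Ro,Ge}]\label{conj:main}
For every $N\ge4$, we have $\lim_{q\to1}Z_N(s;q)=I_N(s)$.
\end{conj}

This is known for $N=4$ by \eqref{eq:beta}, and for $N=5$, where \eqref{eq:BC} reduces to a single basic hypergeometric series \cite{BC,Ro}. To our knowledge the cases $N\ge6$ have remained open. We prove Conjecture \ref{conj:main} in a stronger form. It includes all corrections in $t$, and it covers the analytic continuation to $\re s_v\le0$, where the resonances lie.

\begin{theo}\label{theo:A}
Let $N\ge4$. The functions $Z_N(s;q)$ and $I_N(s)$ extend meromorphically to $\bbC^{V_N}$. There are functions $I_{N,1},I_{N,2},\dots$ such that, for every $K\ge1$,
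\[
Z_N(s;e^{-t})=I_N(s)+\sum_{j=1}^{K-1}I_{N,j}(s)\,t^j+O(t^K)\qquad(t\to0^+)
\]
uniformly on compact subsets of $(\bbC\setminus\bbZ_{\le0})^{V_N}$. Each $I_{N,j}(s)$ is a finite $\bbQ[s]$-linear combination of the shifts $I_N(s+m)$, $m\in\bbN^{V_N}$.
\end{theo}

\subsection{Graph series}
At $s=(1,\dots,1)$ the sum in \eqref{eq:BC} is the \emph{graph series} of the crossing graph on $V_N$. It is the Hilbert series of the arc algebra of the edge ideal of that graph \cite[Theorem 2.1]{BJM}. For $N=5$ the graph is a $5$-cycle, and Bringmann, Jennings-Shaffer and Milas \cite{BJM} evaluated the sum as
\[
\frac{1}{q\,(q)_\infty^2}\sum_{n\ge1}\frac{nq^n}{1-q^n}.
\]
Thus $Z_5(1,\dots,1;q)$ is a $q$-analog of $\zeta(2)$. See \cite{Mi} for a different family of graphs that contains the $5$-cycle.

Brown \cite{Br} proved that, for $s\in\bbZ_{>0}^{V_N}$, the integral $I_N(s)$ is a rational linear combination of multiple zeta values of weight at most $N-3$. Hence Theorem \ref{theo:A} has the following consequence.

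\begin{coro}
Let $s\in\bbZ_{>0}^{V_N}$. Every coefficient in the asymptotic expansion of $Z_N(s;e^{-t})$ at $t=0$ is a rational linear combination of multiple zeta values of weight at most $N-3$.
\end{coro}

\subsection{Dynkin quivers and $q$-difference equations}
The sum in \eqref{eq:BC} has the shape of a Nahm sum. The usual asymptotic formula for such sums \cite[Chapter II]{Za} assumes a positive definite quadratic form, and expands around the unique solution of Nahm's equations in the unit cube. Here the form $\mathrm{cr}$ is indefinite, and the solutions fill a manifold of dimension $d$. One therefore has to find how the mass of the sum is spread along this manifold.

We do this in a more general setting. For a quiver $Q$ of type $A$, $D$ or $E$ with $d$ vertices we define a series $Z_Q$ (Definition \ref{defi:Z}). We compare it with the \emph{cluster string integral} $I_Q$ of Arkani-Hamed, He and Lam \cite{AHL} (Definition \ref{defi:I}). For the quiver $1\to2\to\dots\to d$ these are $Z_N$ and $I_N$ (Proposition \ref{prop:typeA}), so Theorem \ref{theo:A} is a special case of the next result.

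\begin{theo}\label{theo:main}
For every Dynkin quiver $Q$, Theorem \ref{theo:A} holds with $Z_Q$, $I_Q$ and the set $V$ of almost positive roots in place of $Z_N$, $I_N$ and $V_N$.
\end{theo}

The proof has three steps.
\begin{itemize}
\item[(Step 1)] Split the sum into pieces indexed by $\bbZ^d$, and show that all pieces have the same total weight.
\item[(Step 2)] Use $q$-difference equations to show that the weight concentrates near the solutions of Nahm's equations. The series then becomes a Riemann sum for $I_Q$, up to controlled errors.
\item[(Step 3)] Combine the $q$-difference equations into recurrences that stay regular at $q=1$, and use them to leave the domain of convergence.
\end{itemize}

\subsection*{Organization of the paper}
In \S\ref{sect:roots} we define $Z_Q$ and $I_Q$ and identify them in type $A$. In \S\ref{sect:series} we carry out Step 1 and derive the $q$-difference equations. Steps 2 and 3 are completed in \S\ref{sect:proof}. Appendix \ref{sect:quiver} collects the standard facts on quiver representations that we use.

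\section{The series $Z_Q$ and the integral $I_Q$}\label{sect:roots}

\subsection{Almost positive roots}
Let $Q$ be an orientation of a Dynkin diagram of type $A$, $D$ or $E$. We number its vertices $1,\dots,d$ so that $j\to i$ implies $j<i$. Let $e_1,\dots,e_d$ be the standard basis of $\bbZ^d$, and put
\[
\langle\al,\be\rangle:=\sum_i\al_i\be_i-\sum_{j\to i}\al_j\be_i,
\qquad
\Phi:=\{\al\in\bbN^d\mid\langle\al,\al\rangle=1\}.
\]
The set $\Phi$ of positive roots has a total order $\prec$ such that
\begin{equation}\label{eq:order}
\be\prec\al\implies\langle\be,\al\rangle\ge0\ge\langle\al,\be\rangle
\end{equation}
(see Appendix \ref{sect:quiver}). We fix one.

Let $V:=\Phi\sqcup\{-e_1,\dots,-e_d\}$. Define a symmetric function $b\colon V\times V\to\bbN$ by
\begin{gather*}
b(\al,\be)=\max(0,-\langle\al,\be\rangle)+\max(0,-\langle\be,\al\rangle),\\
b(-e_i,\al)=\al_i,\qquad b(-e_i,-e_j)=0
\end{gather*}
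for $\al,\be\in\Phi$. Note that $b(v,v)=0$. By \eqref{eq:ext} and \cite{MRZ}, the function $b$ is the compatibility degree of the cluster algebra of the same Dynkin type, up to a relabeling of $V$.

We write $b_v:=(b(v,w))_{w}\in\bbN^V$, and $\delta_v\in\bbN^V$ for the unit vector at $v$. The symbol $|\cdot|$ on vectors denotes the $\ell^1$-norm. We also put
\[
D:=\{s\in\bbC^V\mid \re s_v>0\text{ for all }v\}.
\]

\begin{defi}\label{defi:Z}
For $n\in\bbN^V$ and $s\in D$, let
\[
W(n):=(q)_\infty^d\,\frac{q^{\frac12\sum_{v,w}b(v,w)n_vn_w}}{\prod_v(q)_{n_v}},
\qquad
Z_Q(s;q):=(1-q)^d\sum_{n\in\bbN^V}W(n)\,q^{s\cdot n}.
\]
\end{defi}

For fixed $q$ the weights $W(n)$ are bounded, so $Z_Q$ is holomorphic on $D$. We often abbreviate it to $Z(s)$.

\begin{defi}
The \emph{$g$-vector} $g(v)=(g_i(v))_i\in\bbZ^d$ of $v\in V$ is given by
\[
g_i(\al)=\langle\al,e_i\rangle=\al_i-\sum_{j\to i}\al_j\quad(\al\in\Phi),
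\qquad g(-e_i)=-e_i.
\]
For $n\in\bbR^V$ we write $g(n):=\sum_v n_v\,g(v)$.
\end{defi}

\subsection{The $u$-equations}
Let $u=(u_v)_{v\in V}$ be variables, and write $u^m=\prod_vu_v^{m_v}$. Put
\[
f_v:=1-u_v-u^{b_v},\qquad \fa:=(f_v\mid v\in V)\subseteq\bbC[u].
\]
The equations $f_v=0$ are Nahm's equations for the matrix $b$. In \cite{AHL} they are called the \emph{$u$-equations}.

\begin{theo}[{\cite[\S3]{AHL}}]\label{theo:AHL}
The ideal $\fa$ is prime and contains no $u_v$. The ring $\bbC[u]/\fa$ has dimension $d$.
\end{theo}

Let $X\subseteq(0,\infty)^V$ be the set of positive solutions of the $u$-equations. Clearly $X\subseteq(0,1)^V$. It is parametrized in \cite{AHL}, and we need the parametrization in the following triangular form.

Put $\lambda_i:=\prod_vu_v^{g_i(v)}$ and $c_{\be\al}:=\langle\be,\al\rangle-\langle\al,\be\rangle$. For $\al\in\Phi$ we have
\begin{equation}\label{eq:tri}
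u^{b_\al}=u_\al\,\lambda^{-\al}\prod_{\be\prec\al}u_\be^{c_{\be\al}}.
\end{equation}
Indeed, on the right the exponent of $u_{-e_i}$ is $\al_i$. The exponent of $u_\be$ is $-\langle\al,\be\rangle$, $0$ or $-\langle\be,\al\rangle$ according as $\be\prec\al$, $\be=\al$ or $\be\succ\al$. By \eqref{eq:order} this is $b(\al,\be)$.

\begin{defi}
For $u\in(0,\infty)^V$, let $L(u):=(-\log\lambda_i)_i\in\bbR^d$. For $\ell\in\bbR^d$, define $U(\ell)\in(0,\infty)^V$ recursively by
\begin{equation}\label{eq:U}
\frac1{U_\al}=1+e^{\ell\cdot\al}\prod_{\be\prec\al}U_\be^{c_{\be\al}},
\qquad
U_{-e_i}=e^{\ell_i}\prod_{\al\in\Phi}U_\al^{g_i(\al)}.
\end{equation}
\end{defi}

By construction $L(U(\ell))=\ell$. For $q^n:=(q^{n_v})_v$ we have $L(q^n)=t\,g(n)$.

\begin{prop}\label{prop:param}
The map $L\colon X\to\bbR^d$ is bijective, with inverse $U$. The functions $x_i:=u_{-e_i}$ give a bijection $X\to(0,1)^d$, and
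\[
d\ell_1\cdots d\ell_d=\prod_{i=1}^d\frac{dx_i}{x_i(1-x_i)}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:tri}, a point $u\in(0,\infty)^V$ satisfies $f_\al=0$ for all $\al\in\Phi$ if and only if $u=U(L(u))$. So the first claim follows once we show that these equations imply the remaining ones.

Let $Y\subseteq(\bbC^\times)^V$ be the zero set of the $f_\al$ $(\al\in\Phi)$. The $\lambda_i$ and the $u_\al$ form a coordinate system on $(\bbC^\times)^V$. By \eqref{eq:tri}, the equations of $Y$ express the $u_\al$ successively as rational functions of $\lambda$. Hence $Y$ is isomorphic to a nonempty Zariski open subset of $(\bbC^\times)^d$, and is irreducible of dimension $d$. The zero set of $\fa$ in $(\bbC^\times)^V$ is closed in $Y$ and has dimension $d$ by Theorem \ref{theo:AHL}. Therefore it equals $Y$.

On $X$ we have $\prod_\al u_\al^{\al_i}=1-x_i$, so that
\begin{equation}\label{eq:lx}
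L_i=\log\frac{x_i}{1-x_i}+\sum_{j\to i}\log(1-x_j).
\end{equation}
This is a triangular diffeomorphism $(0,1)^d\to\bbR^d$ with the stated Jacobian.
\end{proof}

Let $\kappa:=\max_v|g(v)|\ge1$. Since $|L(u)|\le\kappa\sum_v|\log u_v|$, we have
\begin{equation}\label{eq:decay}
|u^s|\le e^{-\sigma|L(u)|/\kappa}
\qquad\text{if } u\in(0,1]^V \text{ and } \re s_v\ge\sigma>0 \text{ for all } v.
\end{equation}
In particular, the following integral converges.

\begin{defi}[cf.\ \cite{AHL}]\label{defi:I}
For $s\in D$, let
\[
I_Q(s):=\int_Xu^s\prod_{i=1}^d\frac{dx_i}{x_i(1-x_i)}=\int_{\bbR^d}U(\ell)^s\,d\ell.
\]
\end{defi}

\subsection{Encoding diagonals into roots}

\begin{prop}\label{prop:typeA}
Let $Q=(1\to2\to\dots\to d)$ and $N=d+3$. Identify $V$ with $V_N$ by
\[
e_i+\dots+e_j\longleftrightarrow\{i-1,j+1\},\qquad -e_i\longleftrightarrow\{i,d+2\}.
\]
Then $Z_Q=Z_N$ and $I_Q=I_N$.
\end{prop}

\begin{proof}
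Let $\al=e_i+\dots+e_j$ and $\be=e_k+\dots+e_l$. Then $\langle\al,\be\rangle=\be_i-\be_{j+1}$, where $\be_{d+1}:=0$. This equals $-1$ if $i-1<k-1<j+1<l+1$, and is nonnegative otherwise. Also, $\{k,d+2\}$ crosses $\{i-1,j+1\}$ exactly when $\al_k=1$. Thus $b(v,w)$ is $1$ if $v$ and $w$ cross and $0$ otherwise, which gives $Z_Q=Z_N$.

The cross-ratios \eqref{eq:cross} are positive. For a diagonal $\{i,j\}$ with $i<j$, telescoping gives the classical relation
\[
\prod_{k=i+1}^{j-1}\ \prod_{l=j+1}^{i+N-1}u_{\{k,l\}}
=\frac{(z_{i+1}-z_i)(z_j-z_{j+1})}{(z_{i+1}-z_{j+1})(z_j-z_i)}=1-u_{\{i,j\}}.
\]
So they define a point of $X$. Its coordinates are $x_i=z_i/z_{i+1}$, and $z\mapsto x$ maps the simplex in \eqref{eq:KN} bijectively onto $(0,1)^d$. Finally,
\[
dz_1\cdots dz_d=\prod_{i=1}^dz_{i+1}\,dx_i,\qquad
\prod_{i=0}^d(z_{i+1}-z_i)=\prod_{i=1}^dz_{i+1}\,x_i(1-x_i),
\]
which gives $I_Q=I_N$.
\end{proof}

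\begin{rema}
Together with \eqref{eq:lx}, this computation shows directly that $L(X)=\bbR^d$ for $Q=(1\to\dots\to d)$. Thus the proof of Conjecture \ref{conj:main} for $s\in D$ does not depend on Theorem \ref{theo:AHL}.
\end{rema}

\section{Exact properties of $Z_Q$}\label{sect:series}

\subsection{A Durfee type identity}
We use two known identities. The first is the Durfee rectangle identity \cite[Corollary 2.6]{An}: for $h\in\bbZ$,
\begin{equation}\label{eq:durfee}
\sum_{\substack{a,a'\ge0\\ a-a'=h}}p(a,a')=1,
\qquad\text{where}\quad p(a,a'):=\frac{(q)_\infty\,q^{aa'}}{(q)_a(q)_{a'}}.
\end{equation}
The second is a form of Reineke's identity \cite{Re} (see also \cite{Ke,RWY}): for $\ga\in\bbN^d$,
\begin{equation}\label{eq:reineke}
\sum_{\substack{n\in\bbN^\Phi\\ \sum_\al n_\al\al=\ga}}
\frac{q^{\frac12\sum_{\al,\be}b(\al,\be)n_\al n_\be}}{\prod_\al(q)_{n_\al}}
=\prod_{i=1}^d\frac1{(q)_{\ga_i}}.
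\end{equation}
Its proof is recalled in Appendix \ref{sect:quiver}.

\begin{theo}\label{theo:sum}
For every $k\in\bbZ^d$, we have $\sum_{n\in\bbN^V,\ g(n)=k}W(n)=1$.
\end{theo}

\begin{proof}
For $n\in\bbN^V$ put $\ga:=\sum_{\al\in\Phi}n_\al\al$ and $\mu_i:=n_{-e_i}$. The negative simple roots contribute $\sum_i\ga_i\mu_i$ to the exponent in $W(n)$. By \eqref{eq:reineke}, the total weight of all $n$ with given $\ga$ and $\mu$ is therefore
\begin{equation}\label{eq:markov}
\prod_{i=1}^dp(\ga_i,\mu_i).
\end{equation}
The condition $g(n)=k$ reads
\begin{equation}\label{eq:fiber}
\ga_i-\mu_i=h_i:=k_i+\sum_{j\to i}\ga_j\qquad(1\le i\le d).
\end{equation}
Here $h_i$ depends only on $\ga_1,\dots,\ga_{i-1}$. Summing over $(\ga_i,\mu_i)$ by \eqref{eq:durfee} for $i=d,d-1,\dots,1$, in this order, gives $1$.
\end{proof}

\begin{coro}\label{coro:bound}
For $a>0$ we have
\[
(1-q)^d\sum_nW(n)\,q^{a|g(n)|}=(1-q)^d\sum_{k\in\bbZ^d}q^{a|k|}\le\big(2\max(1,1/a)\big)^d.
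\]
In particular, $Z(s)$ is bounded on each compact subset of $D$, uniformly in $q$.
\end{coro}

\begin{proof}
The middle expression is the $d$-th power of $(1-q)(1+q^a)/(1-q^a)$, and $1-q^a\ge\min(1,a)(1-q)$. For the last claim apply \eqref{eq:decay} to $u=q^n$.
\end{proof}

Each fiber of $g$ is infinite, so we also need a tail estimate. Call $n\in\bbN^V$ \emph{typical} if
\[
t|n|\le2^{d+1}\big(t|g(n)|+6\big).
\]

\begin{lemm}\label{lemm:tail}
Let $t\le1$ and $k\in\bbZ^d$. The sum of $W(n)$ over the non-typical $n$ with $g(n)=k$ is at most $2d\,e^{-2/t}$.
\end{lemm}

\begin{proof}
Put $r_0:=\lceil2/t\rceil$. For $r\ge r_0$ and $h\ge0$ we have $q^r<1/3$, and hence
\[
\frac{p(r+1,r+1+h)}{p(r,r+h)}=\frac{q^{2r+1+h}}{(1-q^{r+1})(1-q^{r+1+h})}\le\frac14.
\]
Since $p\le1$ and $p$ is symmetric, the terms of \eqref{eq:durfee} with $\min(a,a')\ge2r_0$ have sum at most $\sum_{j\ge r_0}4^{-j}\le2e^{-2/t}$, for every $h\in\bbZ$. Now sum \eqref{eq:markov} as in the proof of Theorem \ref{theo:sum}. We find that the $n$ in the fiber with $\min(\ga_i,\mu_i)\ge2r_0$ for some $i$ have total weight at most $2d\,e^{-2/t}$.

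It remains to show that every other $n$ in the fiber is typical. Put $a_i:=t\max(\ga_i,\mu_i)$. Since $2tr_0\le6$, \eqref{eq:fiber} gives $a_i\le6+t|k|+\sum_{j<i}a_j$. Thus $a_i\le2^{i-1}(t|k|+6)$, and
\[
t|n|\le t\sum_i(\ga_i+\mu_i)\le2\sum_ia_i\le2^{d+1}(t|k|+6).\qedhere
\]
\end{proof}

\subsection{The $q$-difference equations}

\begin{prop}\label{prop:qd}
For $v\in V$ and $s\in D$, we have
\begin{equation}\label{eq:qd}
Z(s)=Z(s+\delta_v)+q^{s_v}Z(s+b_v).
\end{equation}
\end{prop}

\begin{proof}
In $Z(s)-Z(s+\delta_v)$ the $n$-th term acquires the factor $1-q^{n_v}$, which vanishes for $n_v=0$. Replace $n$ by $n+\delta_v$ and use $(1-q^{n_v+1})W(n+\delta_v)=q^{b_v\cdot n}W(n)$.
\end{proof}

For a polynomial $G=\sum_mG_mu^m$ and $s\in D$, we write
\[
\Ev_s(G):=(1-q)^d\sum_nW(n)\,q^{s\cdot n}\,G(q^n)=\sum_mG_m\,Z(s+m).
\]
Applying \eqref{eq:qd} at $s+m$ gives
\begin{equation}\label{eq:star}
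\Ev_s(f_vu^m)=(q^{s_v+m_v}-1)\,Z(s+m+b_v).
\end{equation}

Until the end of \S\ref{sect:expand}, all $O$-estimates refer to $t\to0^+$ and are uniform for $s$ in compact subsets of $D$. Let $\theta_v:=u_v\,\partial/\partial u_v$. We expand $q^{s_v+m_v}$ in \eqref{eq:star} in powers of $t$ and use Corollary \ref{coro:bound}. For $H\in\bbC[u]$ and $K\ge1$ this gives
\begin{equation}\label{eq:taylor}
\Ev_s(f_vH)=\sum_{j=1}^{K-1}\frac{(-t)^j}{j!}\,\Ev_s\big(u^{b_v}(s_v+\theta_v)^jH\big)+O(t^K).
\end{equation}

\begin{lemm}\label{lemm:moment}
If $G\in\fa^r$, then $\Ev_s(G)=O(t^{r/2})$.
\end{lemm}

\begin{proof}
We use induction on $r$. The case $r=0$ is Corollary \ref{coro:bound}. For $r\ge1$ we may assume $G=f_vH$ with $H\in\fa^{r-1}$. Apply \eqref{eq:taylor} with $K=r$. Since $\theta_v$ is a derivation, $\theta_v^iH\in\fa^{r-1-j}$ for $0\le i\le j\le r-1$. So the $j$-th term is $O(t^{j+(r-1-j)/2})$, which is $O(t^{r/2})$ because $j\ge1$.
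\end{proof}

\section{A proof of Theorem \ref{theo:main}}\label{sect:proof}

\subsection{The expansion in the domain of convergence}\label{sect:expand}
The map $U\circ L$ retracts $(0,1]^V$ onto $X$. We compare $Z(s)$ with the series in which each point $q^n$ is replaced by its image under this retraction:
\[
S(s):=(1-q)^d\sum_nW(n)\,U(t\,g(n))^s.
\]

\begin{lemm}\label{lemm:riemann}
For every $K\ge1$, we have $S(s)=\big((1-q)/t\big)^d\,I_Q(s)+O(t^K)$.
\end{lemm}

\begin{proof}
By Theorem \ref{theo:sum}, $S(s)=(1-q)^d\sum_{k\in\bbZ^d}U(tk)^s$. All derivatives of positive order of $\log(1+e^x)$ are bounded on $\bbR$. By \eqref{eq:U} and induction, the same holds on $\bbR^d$ for each $\log U_v(\ell)$. Moreover $|U(\ell)^s|$ decays exponentially, by Proposition \ref{prop:param} and \eqref{eq:decay}. Hence $U(\ell)^s$ is a Schwartz function of $\ell$, with seminorms locally bounded in $s\in D$. Poisson summation gives $t^d\sum_kU(tk)^s=I_Q(s)+O(t^K)$.
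\end{proof}

Put $F:=\sum_{\al\in\Phi}f_\al^2\in\fa^2$.

\begin{lemm}\label{lemm:approx}
There is $\varepsilon>0$ with the following property. For each $K\ge1$ there is a polynomial
\begin{equation}\label{eq:P}
P=1+\sum_{\al\in\Phi}f_\al H_\al\qquad(H_\al\in\bbQ[s,u])
\end{equation}
such that
\[
\big|U(L(u))^s-u^sP(s,u)\big|\le C\,|u^s|\,F(u)^K
\]
for all $u\in(0,1]^V$ with $F(u)\le\varepsilon^2$. The constant $C$ is locally bounded in $s$.
\end{lemm}

\begin{proof}
Put $\rho_v:=U_v(L(u))/u_v>0$. Since $L(\rho)=0$, we have $\rho_{-e_i}=\prod_\al\rho_\al^{g_i(\al)}$. Therefore
\[
U(L(u))^s=u^s\prod_{\al\in\Phi}\rho_\al^{\tilde s_\al},
\qquad \tilde s_\al:=s_\al+\sum_ig_i(\al)\,s_{-e_i}.
\]
By \eqref{eq:tri} and \eqref{eq:U},
\begin{equation}\label{eq:rho}
\frac1{\rho_\al}=u_\al+u^{b_\al}\prod_{\be\prec\al}\rho_\be^{c_{\be\al}}
=1-f_\al+u^{b_\al}\Big(\prod_{\be\prec\al}\rho_\be^{c_{\be\al}}-1\Big).
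\end{equation}

Take new variables $\xi=(\xi_\al)_{\al\in\Phi}$, and define rational functions $R_\al(u,\xi)$ by
\[
\frac1{R_\al}=1-\xi_\al+u^{b_\al}\Big(\prod_{\be\prec\al}R_\be^{c_{\be\al}}-1\Big).
\]
By induction along $\prec$, each $R_\al$ is regular along $\xi=0$, equals $1$ there, and has Taylor coefficients in $\xi$ that lie in $\bbZ[u]$. By compactness there is $\varepsilon>0$ such that all $R_\al$ are holomorphic, with $|R_\al-1|<1/2$, whenever all $|u_v|\le1$ and all $|\xi_\be|\le2\varepsilon$.

On this set, $R:=\exp\big(\sum_\al\tilde s_\al\log R_\al\big)$ is holomorphic in $\xi$. Its Taylor coefficients lie in $\bbQ[s,u]$, and its constant term is $1$. If $F(u)\le\varepsilon^2$, then \eqref{eq:rho} shows that $U(L(u))^s$ is the value of $u^sR$ at $\xi_\al=f_\al(u)$. Let $P$ be the part of the Taylor series of $R$ of degree less than $2K$ in $\xi$, evaluated at $\xi_\al=f_\al$. Cauchy's estimates give the claim.
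\end{proof}

\begin{prop}\label{prop:compare}
For $P$ as in Lemma \ref{lemm:approx}, we have $S(s)=\Ev_s(P)+O(t^K)$.
\end{prop}

\begin{proof}
Let $s$ range over a compact subset of $D$, on which all $\re s_v\ge\sigma>0$, and let $t\le1$. The constants $C_1,C_2$ below do not depend on $s$, $t$ or $n$. Put
\[
\eta(n):=\big|U(t\,g(n))^s-q^{s\cdot n}P(s,q^n)\big|.
\]
It suffices to show that $(1-q)^d\sum_nW(n)\eta(n)=O(t^K)$.

The polynomial $P$ is bounded on $[0,1]^V$. Applying \eqref{eq:decay} to $U(t\,g(n))$ and to $q^n$, we get
\begin{equation}\label{eq:crude}
\eta(n)\le C_1\,q^{\sigma|g(n)|/\kappa}.
\end{equation}
By Lemma \ref{lemm:tail} and Corollary \ref{coro:bound}, the non-typical $n$ thus contribute $O(e^{-2/t})$.

Now let $n$ be typical, and put $\sigma':=\sigma/(2^{d+1}\kappa)\le\sigma$. We claim that
\[
\eta(n)\le C_2\,q^{\sigma'|n|}F(q^n)^K.
\]
If $F(q^n)\le\varepsilon^2$, this follows from Lemma \ref{lemm:approx}. Otherwise it follows from \eqref{eq:crude}, since $q^{\sigma|g(n)|/\kappa}\le e^{6\sigma/\kappa}q^{\sigma'|n|}$ and $1\le\varepsilon^{-2K}F(q^n)^K$.

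Hence the typical $n$ contribute at most $C_2\,\Ev_{(\sigma',\dots,\sigma')}(F^K)$. As $F^K\in\fa^{2K}$, this is $O(t^K)$ by Lemma \ref{lemm:moment}.
\end{proof}

\begin{prop}\label{prop:onD}
The expansion in Theorem \ref{theo:main} holds uniformly on compact subsets of $D$.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the algebra of operators of the form $\varphi(s)\mapsto\sum_mc_m(s)\varphi(s+m)$, where the sum is finite, $m\in\bbN^V$ and $c_m\in\bbQ[s]$. Such operators preserve our $O$-estimates.

By \eqref{eq:P} and \eqref{eq:taylor}, there are $A_1,\dots,A_{K-1}\in\mathcal{A}$, independent of $t$, such that $\Ev_s(P)=(1+\sum_jt^jA_j)Z+O(t^K)$. Lemma \ref{lemm:riemann} and Proposition \ref{prop:compare} now give
\[
\Big(1+\sum_{j=1}^{K-1}t^jA_j\Big)Z=\Big(\frac{1-e^{-t}}{t}\Big)^dI_Q+O(t^K).
\]
The operator on the left is invertible in $\mathcal{A}[t]/(t^K)$. We apply its inverse and use $Z=O(1)$ to obtain
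\[
Z=I_Q+\sum_{j=1}^{K-1}t^jA'_jI_Q+O(t^K)\qquad(A'_j\in\mathcal{A}).
\]
The functions $A'_jI_Q$ do not depend on $K$, because the coefficients of an asymptotic expansion are unique.
\end{proof}

\begin{exam}
In type $A_1$, write the variables as $u,u'$ and the exponents as $s,s'$. Both $u$-equations read $f=1-u-u'=0$, and $R=(1-\xi)^{-s-s'}$. Modulo $O(t^2)$, \eqref{eq:taylor} gives
\[
\Ev(f)=-ts\,B(s,s'+1),\qquad \Ev(f^2)=t\,B(s+1,s'+1),\qquad \Ev(f^3)=0.
\]
It follows that $Z=B(s,s')\big(1+\tfrac t2(ss'-1)\big)+O(t^2)$, in agreement with \eqref{eq:beta}.
\end{exam}

\subsection{Analytic continuation}
Put $[x]:=(1-e^{-tx})/(1-e^{-t})$. This is holomorphic in $(x,t)$ for $x\in\bbC$ and $t$ in a complex neighborhood of $[0,\infty)$, and equals $x$ at $t=0$. The next lemma plays the role of integration by parts.

\begin{lemm}\label{lemm:ibp}
For each $v\in V$ there is an identity
\begin{equation}\label{eq:ibp}
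[s_v]\,Z(s)=\sum_{m\in\bbN^V}a_m(s,t)\,Z(s+\delta_v+m)\qquad(s\in D)
\end{equation}
with finitely many terms. Each $a_m$ is a polynomial with constant coefficients in $q^{s_v}$ and the $[s_w+k]$ $(w\in V$, $k\in\bbN)$.
\end{lemm}

\begin{proof}
Write $1-u^{b_v}=\sum_wp_w(1-u_w)$ with $p_w\in\bbC[u]$, where $p_w=0$ unless $b(v,w)>0$. We have $1-u_w=f_w+u^{b_w}$, and $u_v$ divides $u^{b_w}$ when $b(v,w)>0$. Hence
\[
f_v=\sum_wp_wf_w+u_vG\qquad\text{for some }G\in\bbC[u].
\]
Thus $u_vG\in\fa$, and $G\in\fa$ by Theorem \ref{theo:AHL}. Writing $G=\sum_wG_wf_w$ and $h_w:=p_w+u_vG_w$, we obtain
\[
f_v=\sum_wh_wf_w,\qquad\text{where $u_v$ divides every $h_wu^{b_w}$.}
\]
Let $h_w=\sum_mh_{w,m}u^m$. Apply $\Ev_s$, use \eqref{eq:star}, and divide by $q-1$. This gives
\[
[s_v]\,Z(s+b_v)=\sum_{w,m}h_{w,m}\,[s_w+m_w]\,Z(s+m+b_w),
\]
where $m+b_w\in\delta_v+\bbN^V$ in every nonzero term. Now multiply \eqref{eq:qd} by $[s_v]$ and substitute.
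\end{proof}

\begin{exam}
For $N=5$, index the diagonals by $\bbZ/5\bbZ$ so that $f_i=1-u_i-u_{i-1}u_{i+1}$. For $v=1$, the relation used above can be taken to be $f_1=f_0+u_0f_2-u_1f_4$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $M\in\bbN^V$, put
\[
\Delta_M(s):=\prod_{v\in V}\prod_{k=0}^{M_v-1}[s_v+k],\qquad
D_M:=\{s\mid\re s_v>-M_v\text{ for all }v\}.
\]
We claim that $\Delta_MZ$ extends holomorphically to $D_M$, and that it has an asymptotic expansion in powers of $t$ with holomorphic coefficients, uniformly on compact subsets of $D_M$.

We use induction on $|M|$. The case $M=0$ is Proposition \ref{prop:onD}. To treat $M+\delta_v$, put $s':=s+\delta_v$, so that $\Delta_{M+\delta_v}(s)=[s_v]\Delta_M(s')$. For $m\in\bbN^V$ let $M(m):=\max(M-m,0)$, taken coordinatewise. Then
\[
\Delta_M(s')=\Delta_{M-M(m)}(s')\,\Delta_{M(m)}(s'+m).
\]
Hence \eqref{eq:ibp} gives, for $s\in D$,
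\[
(\Delta_{M+\delta_v}Z)(s)=\sum_ma_m(s,t)\,\Delta_{M-M(m)}(s')\,(\Delta_{M(m)}Z)(s'+m).
\]
If $s\in D_{M+\delta_v}$, then $s'+m\in D_{M(m)}$. Since $|M(m)|\le|M|$, the induction hypothesis applies to every term on the right. This proves the claim.

It follows that $Z$ is meromorphic on $\bbC^V$. Dividing the expansion by $\Delta_M$, we obtain an expansion of $Z$ whose coefficients are meromorphic on $D_M$. It is uniform on compact subsets of $D_M\cap(\bbC\setminus\bbZ_{\le0})^V$, because there $1/\Delta_M$ is holomorphic in $(s,t)$ near $t=0$.

On $D$ the coefficients are the functions $I_Q,A'_1I_Q,A'_2I_Q,\dots$ of Proposition \ref{prop:onD}. Since $M$ is arbitrary, $I_Q$ extends meromorphically to $\bbC^V$. By the identity theorem, the same formulas for the coefficients hold everywhere.
\end{proof}

\appendix

\section{Standard facts on Dynkin quivers}\label{sect:quiver}

Over any field, the following statements hold (see \cite[Chapter VIII]{ARS} and \cite{Ke}).
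\begin{itemize}
\item[(1)] The indecomposable representations $M_\al$ of $Q$ are indexed by their dimension vectors $\al\in\Phi$, and $\End(M_\al)$ is the base field.
\item[(2)] If $M,M'$ have dimension vectors $\ga,\ga'$, then
\[
\dim\Hom(M,M')-\dim\Ext^1(M,M')=\langle\ga,\ga'\rangle.
\]
\item[(3)] There is a total order $\prec$ on $\Phi$ such that $\Hom(M_\al,M_\be)=0$ for $\al\succ\be$ and $\Ext^1(M_\al,M_\be)=0$ for $\al\preceq\be$.
\end{itemize}
From (2) and (3) we obtain \eqref{eq:order} and
\begin{equation}\label{eq:ext}
\dim\Ext^1(M_\al,M_\be)=\max(0,-\langle\al,\be\rangle).
\end{equation}

\begin{proof}[Proof of \eqref{eq:reineke}]
Both sides are rational functions of $q$. So we may assume that $q=1/p$ for a prime $p$, and work over $\mathbb{F}_p$.

Let $M=\bigoplus_\al M_\al^{n_\al}$ have dimension vector $\ga$. By \eqref{eq:ext},
\[
e(n):=\dim\Ext^1(M,M)=\frac12\sum_{\al,\be}b(\al,\be)n_\al n_\be.
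\]
The semisimple quotient of $\End(M)$ is $\prod_\al\mathrm{Mat}_{n_\al}(\mathbb{F}_p)$, and $|\mathrm{GL}_n(\mathbb{F}_p)|=p^{n^2}(q)_n$. Together with (2), this gives
\[
|\Aut M|=p^{\langle\ga,\ga\rangle+e(n)}\prod_\al(q)_{n_\al}.
\]
On the other hand, the orbit-stabilizer formula gives
\[
\sum_M\frac1{|\Aut M|}=\frac{p^{\sum_{j\to i}\ga_j\ga_i}}{\prod_i|\mathrm{GL}_{\ga_i}(\mathbb{F}_p)|}
=\frac{p^{-\langle\ga,\ga\rangle}}{\prod_i(q)_{\ga_i}},
\]
where $M$ runs over the isomorphism classes with dimension vector $\ga$. Multiplying by $p^{\langle\ga,\ga\rangle}$ yields \eqref{eq:reineke}.
\end{proof}

\end{document}
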